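\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\title[Growth and collapse of vertex numbers]{Growth and collapse of the
expected number of vertices of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_n$ be the convex hull of $n$ independent points with common law $\mu$ in
$\R^d$, $d\geq2$. When $\mu$ is uniform on a convex body, we show that one
further point raises the expected number of vertices by at least
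$c_d(\log n)^{d-2}/n$. This order is attained by the simplex, and it replaces a
bound which was exponentially small in $n$. We also show that monotonicity fails
for log-concave measures in every dimension $d\geq2$. For a generic log-concave
$\mu$, all expected face numbers fall infinitely often from at least
$n^{(d-1)/(d+1)}/\log n$ to below a power of $\log n$. These results answer two
questions of Pafis and Tziotziou.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mu$ be an absolutely continuous probability measure on $\R^d$, $d\geq2$,
and let $X_1,X_2,\ldots$ be independent points with law $\mu$. They generate an
increasing sequence of random polytopes
\[
P_n=\conv\{X_1,\ldots,X_n\}.
\]
For $n\geq d+1$ the polytope $P_n$ is almost surely $d$-dimensional and
simplicial. We write $f_k(P_n)$ for its number of $k$-dimensional faces,
$0\leq k\leq d-1$, and set
\[
F_k(n)=\E f_k(P_n),\qquad \Delta_n=F_0(n+1)-F_0(n).
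\]
A new point creates at most one vertex but may destroy many, so even the sign of
$\Delta_n$ is not evident. In this article we determine the order of the
smallest possible value of $\Delta_n$ among uniform measures on convex bodies,
and we show that among log-concave measures $\Delta_n$ is typically negative
infinitely often.

\subsection{Convex records and the monotonicity problem}
The support function of $P_n$ in a direction $u$ is the running maximum of the
variables $\langle X_i,u\rangle$. Thus $(P_n)$ is a set-valued process of
maxima, which jumps when $X_n$ is a \emph{convex record}, meaning that
$X_n\notin P_{n-1}$. By exchangeability the probability of a record at time $n$
is $F_0(n)/n$. This is Efron's identity \cite{Efron}:
\begin{equation}\label{eq.efron}
F_0(n)=n\bigl(1-\E\mu(P_{n-1})\bigr).
\end{equation}
On the line $F_0(n)=2$ for all $n\geq2$. In higher dimensions $F_0(n)$ depends
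on the geometry of $\mu$. For the uniform measure on a convex body it has order
$n^{(d-1)/(d+1)}$ if the body is smooth with positive curvature, and order
$(\log n)^{d-1}$ if it is a polytope. B\'ar\'any and Larman \cite{BL} proved
that $F_0(n)\geq c_d(\log n)^{d-1}$ for every body.

Such estimates do not compare consecutive sample sizes. The question of whether
$F_0(n)$ is increasing for every convex body was discussed by Vu \cite{Vu}, and
its recent history is as follows.
\begin{itemize}
\item Devillers, Glisse, Goaoc, Moroz and Reitzner \cite{DGGMR} proved
monotonicity in the plane.
\item B\'ar\'any, Fradelizi, Goaoc, Hubard and Rote \cite{BFGHR} showed that it
fails for general measures. Their example is carried by two concentric circles.
\item Aiger \cite{Aiger} proved monotonicity for $d=3$. Pafis and Tziotziou
\cite{PT} extended this to all $d\geq3$, in the form
\begin{equation}\label{eq.PT}
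\Delta_n>2^{2-n}\sum_{i=0}^{d-2}\binom{n-2}{i},\qquad n\geq d+1 .
\end{equation}
\end{itemize}
The right hand side of \eqref{eq.PT} has order $n^{d-2}2^{-n}$. In
\cite[Section 8.1]{PT} the authors ask for the optimal order in place of this
bound. They also ask whether monotonicity extends to full-dimensional
log-concave measures. Theorems \ref{thm.increment} and \ref{thm.collapse} answer
these two questions.

Throughout, $\Ball$ is the Euclidean unit ball and $|\cdot|$ is the Euclidean
norm. The volume $\vol(A)$ of a convex set $A$ is taken in its affine hull, and
a point has volume one.

\section{Main results: the optimal increment in a convex body}
Write $\Delta_n(K)$ for the increment $\Delta_n$ when $\mu$ is uniform on a
convex body $K$. Our first result holds without any assumption on the boundary
of $K$.

\begin{thm}\label{thm.increment}
For each $d\geq2$ there are constants $c_d,C_d>0$ such that, for all
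$n\geq d+1$,
\begin{equation}\label{eq.main}
c_d\,\frac{(\log n)^{d-2}}{n}\;\leq\;\inf_K\Delta_n(K)\;\leq\;
C_d\,\frac{(\log n)^{d-2}}{n},
\end{equation}
where the infimum is over all convex bodies $K\subset\R^d$. The upper bound
holds for $\Delta_n(K)$ when $K$ is a simplex.
\end{thm}

Summing the lower bound over $n$ recovers the estimate of B\'ar\'any and Larman.
The theorem says that this growth is present at every single step, so that no
convex body has a range of sample sizes over which $F_0$ grows at a smaller
order than it does for the simplex.

We use the cap centroid bodies on which the proofs in \cite{Aiger, PT} are
based. Those papers differentiate the radial functions of these bodies once, and
prove that a certain integrand is positive. To measure its size we differentiate
a second time. The result is controlled by a least squares problem, which asks
how well the height function of a cap can be approximated by an affine function.

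\section{Collapse of face numbers for log-concave measures}
Uniform measures on convex bodies are log-concave, as are their marginals. For
Gaussian measures all the $F_k(n)$ are increasing \cite{KT}, and the same is
true for beta distributions \cite{KTZ}; see \cite{BR, Bonnet} for earlier
results on facets. Moreover, Pafis \cite{Pafis} showed that the classical
comparison between face numbers and the wet part holds uniformly over
log-concave measures. Nevertheless the monotonicity theorem does not carry over
to this class.

Let $\mathcal L_d$ be the set of probability measures on $\R^d$ with a
log-concave density, endowed with the total variation metric. This space is
complete. Indeed, an $L^1$-convergent sequence of densities has a subsequence
converging almost everywhere, and the lower limit of a sequence of log-concave
functions is log-concave.

\begin{defn}\label{def.collapse}
A measure $\mu\in\mathcal L_d$ \emph{collapses after} $n\geq d+1$ if there is an
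integer $N>n$ such that, for every $0\leq k\leq d-1$,
\[
F_k(n)>\frac{n^{(d-1)/(d+1)}}{\log n}
\qquad\text{and}\qquad
F_k(N)<(\log n)^{d(k+1)} .
\]
\end{defn}

\begin{thm}\label{thm.collapse}
For every $d\geq2$, the measures which collapse after infinitely many $n$ form a
dense $G_\delta$ subset of $\mathcal L_d$. For each such measure and each
$0\leq k\leq d-1$,
\[
\liminf_{n\to\infty}\;\inf_{N>n}\frac{F_k(N)}{F_k(n)}=0 .
\]
In particular none of the sequences $F_k$ is eventually non-decreasing.
\end{thm}

Note that both bounds in Definition \ref{def.collapse} are expressed in terms of
the \emph{earlier} sample size $n$. This separates the theorem from the category
result of \cite{BL}, where $F_0$ alternates between fast and slow growth for a
generic convex body. The exponent $(d-1)/(d+1)$ cannot be increased, by
\cite[Theorems 1.2 and 1.3]{Pafis}.

\section{Examples and applications}\label{sec.applications}

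\subsection{The whole face vector in dimensions two and three}
If $d=2$ then $f_1=f_0$. If $d=3$ then $f_1=3f_0-6$ and $f_2=2f_0-4$ almost
surely. Theorem \ref{thm.increment} therefore shows that, for each $k$, the
smallest increment of $F_k$ over all convex bodies has order $1/n$ in the plane
and order $(\log n)/n$ in $\R^3$.

\subsection{An explicit family of counterexamples}\label{sec.explicit}
For an integer $M\geq1$ let $\mu$ have density proportional to $e^{-V}$, where
\[
V(x)=M\max\bigl\{0,\ |x|-1,\ 2\sqrt d\,(\|x\|_\infty-1)\bigr\}.
\]
The function $V$ is convex, and it is invariant under permutations and sign
changes of the coordinates. By Proposition \ref{prop.gadget} below, for large
$M$,
\begin{equation}\label{eq.explicit}
F_0(M)\geq cM^{(d-1)/(d+1)},\qquad
F_0\bigl(\lceil e^{4\sqrt d M}\rceil\bigr)\leq C(\log M)^{d-1},
\end{equation}
with $c,C>0$ depending only on $d$. A sample of size $M$ lies almost entirely in
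the unit ball, so its hull is round. A much larger sample reaches the region
where the level sets of $V$ are cubes, and a few points near the corners then
enclose the rest.

\subsection{Shadows of uniform random polytopes}
With $V$ as above, consider the convex body
\[
K_m=\{(x,y)\in\R^d\times\R^m:\ |y|\leq1-V(x)/m\}.
\]
The marginal on $\R^d$ of its uniform measure has density proportional to
$(1-V/m)_+^m$. By dominated convergence this marginal tends to $\mu$ in total
variation as $m\to\infty$. Hence \eqref{eq.explicit} holds for the marginal,
with slightly different constants, once $m$ is large. Taking $d=2$, we obtain a
centrally symmetric convex body for which the expected number of vertices of a
planar projection of $P_n$ falls by any prescribed factor. The expected number
of vertices of $P_n$ itself increases throughout.

\section{Deduction of the main results from two estimates}

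\subsection{Cap centroid bodies}
Face numbers are affine invariants, so we may suppose that $K$ has volume one,
that its centroid is the origin, and that
\begin{equation}\label{eq.position}
r\Ball\subset K\subset R\Ball,
\end{equation}
where $r,R>0$ depend only on $d$. For \eqref{eq.position}, apply John's theorem
to $K\cap(-K)$ and use the inclusion $-K\subset dK$. We refer to
\cite{Schneider} for these and other standard facts on convex bodies.

A \emph{cap} is the intersection of $K$ with a closed half-space. For $0<t<1$
let $B_t$ be the convex hull of the centroids of all caps of volume $t$, and put
\[
v(t)=1-\vol(B_t),\qquad D(t)=v(t)-tv'(t).
\]
We take the following facts from \cite[Lemma 2.1 and Propositions 2.2,
3.2]{PT}. Their proofs do not use the assumption $d\geq3$ of \eqref{eq.PT}.
\begin{enumerate}
\item[(B1)] The sets $B_t\subset\inter K$ are convex bodies with
$0\in\inter B_t$, and they decrease as $t$ increases. The map sending a cap of
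volume $t$ to its centroid is a bijection onto $\partial B_t$, and the centroid
depends continuously on $t$ and the normal of the cap.
\item[(B2)] The function $v$ is continuously differentiable on $(0,1)$.
\item[(B3)] For $n\geq d+1$ we have
$1-\E\vol(P_n)=\int_0^1\beta_n(t)v(t)\,dt$, where $\beta_n$ is the probability
density
\[
\beta_n(t)=(d+1)\binom{n}{d+1}t^d(1-t)^{n-d-1}.
\]
\end{enumerate}
Theorem \ref{thm.increment} rests on the following estimate, which is proved in
Section \ref{sec.proof.key}.

\begin{thm}\label{thm.key}
There are $c>0$ and $t_0\in(0,1/2)$, depending only on $d$, such that every
convex body of volume one satisfies
\[
D(t)\geq c\,t\,\bigl(\log(1/t)\bigr)^{d-2},\qquad 0<t\leq t_0 .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm.increment}]
All constants in this proof depend only on $d$. Let $n\geq d+2$, and let
$G_n(t)$ be the probability that a binomial variable with parameters $n,t$ is at
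least $d+2$. Then
\begin{align*}
G_n'(t)&=n\binom{n-1}{d+1}t^{d+1}(1-t)^{n-d-2},\\
G_{n+1}(t)-G_n(t)&=\binom{n}{d+1}t^{d+2}(1-t)^{n-d-1}.
\end{align*}
By \eqref{eq.efron} and (B3),
\[
F_0(n)=(d+1)\int_0^1G_n'(t)\,\frac{v(t)}{t}\,dt .
\]
We subtract this from the same formula for $n+1$ and integrate by parts. The
boundary terms vanish and $(v(t)/t)'=-D(t)/t^2$, so that
\[
\Delta_n(K)=\int_0^1\beta_n(t)D(t)\,dt .
\]
This is a variant of \cite[Proposition 4.1]{PT}. Since $v$ is non-decreasing
with values in $[0,1]$, we have $\int_0^1|D|\leq2$. Therefore, uniformly in $K$,
\begin{equation}\label{eq.truncated}
\Delta_n(K)=\int_0^{t_0}\beta_n(t)D(t)\,dt+O(e^{-cn}).
\end{equation}

By Theorem \ref{thm.key} the integrand in \eqref{eq.truncated} is non-negative.
For large $n$ and $t\in[1/n,2/n]$ we have $\beta_n(t)\geq cn$ and
$D(t)\geq c(\log n)^{d-2}/n$. This proves the lower bound in \eqref{eq.main} for
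$n\geq n_0(d)$. For each of the remaining values of $n$, the functional
$\Delta_n(K)$ is strictly positive by \cite[Corollary 1.2]{PT}, which includes
the planar result of \cite{DGGMR}. It is also continuous on the compact family
of convex bodies satisfying \eqref{eq.position}. Its infimum is thus positive,
and the lower bound holds for all $n\geq d+1$.

Now let $K$ be a simplex. Affentranger and Wieacker \cite{AW} proved that in
this case
\begin{equation}\label{eq.AW}
F_0(n)=\gamma_d(\log n)^{d-1}+O\bigl((\log n)^{d-2}\bigr)
\end{equation}
for a constant $\gamma_d>0$. If $n$ is large and $n/2\leq m<n$, then
$\beta_n\leq C\beta_m$ on $(0,1)$. Hence \eqref{eq.truncated} gives
$\Delta_n\leq C\Delta_m+O(e^{-cn})$. Averaging over these $m$, we find
\[
\Delta_n\leq\frac Cn\bigl(F_0(n)-F_0(\lceil n/2\rceil)\bigr)+O(e^{-cn}),
\]
and the upper bound follows from \eqref{eq.AW}.
\end{proof}

\subsection{Attaching a cubical tail}
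The second estimate shows that a collapse can be produced by an arbitrarily
small change in the measure. Its proof is given in Section
\ref{sec.proof.gadget}.

\begin{prop}\label{prop.gadget}
Let $a>0$ and let $V_0:\R^d\to\R$ be convex and Lipschitz. Set
\[
W(x)=\max\bigl\{|x|-a,\ 2\sqrt d\,(\|x\|_\infty-a)\bigr\}.
\]
For integers $M\geq1$, let $\mu_M\in\mathcal L_d$ have density proportional to
$\exp(-\max\{V_0,MW\})$, and let $N=\lceil e^{4a\sqrt d M}\rceil$. As
$M\to\infty$, $\mu_M$ converges in total variation to the probability measure
with density proportional to $e^{-V_0}1_{a\Ball}$. Moreover, for large $M$ and
$0\leq k\leq d-1$, the face numbers under $\mu_M$ satisfy
\[
F_k(M)\geq cM^{(d-1)/(d+1)},\qquad F_k(N)\leq C(\log M)^{(d-1)(k+1)},
\]
where $c,C>0$ depend only on $d$, $a$ and $V_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm.collapse}]
Let $\mathcal U_j$ be the set of $\mu\in\mathcal L_d$ which collapse after some
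$n\geq j$. For fixed $n$ and $k$ the variable $f_k(P_n)$ is bounded, so $F_k(n)$
is continuous in $\mu$ for the total variation metric. Thus $\mathcal U_j$ is
open.

The limit measures in Proposition \ref{prop.gadget} are dense in $\mathcal L_d$.
To see this, first convolve a given log-concave density with a Gaussian of small
variance. By Pr\'ekopa's theorem the result has the form $e^{-V}$ with $V$
finite, smooth and convex. Next restrict to a large ball $a\Ball$ and
renormalise. Both steps change the measure by as little as we wish. On $a\Ball$
the function $V$ agrees with the supremum $V_0$ of its tangent affine functions
at points of $a\Ball$, and $V_0$ is convex and Lipschitz on $\R^d$.

By Proposition \ref{prop.gadget}, $\mu_M$ collapses after $M$ when $M$ is large.
So each of these limit measures lies in the closure of $\mathcal U_j$, and
$\mathcal U_j$ is dense. By Baire's theorem $\bigcap_j\mathcal U_j$ is a dense
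$G_\delta$ set. The remaining assertions follow from Definition
\ref{def.collapse}.
\end{proof}

\section{Discussion}
Our two theorems concern different measures with the same first order theory,
and the proofs indicate why they behave differently. For the uniform measure,
the increment $\Delta_n$ is up to a small error an average of squared residuals;
see Lemmas \ref{lem.second} and \ref{lem.residual}. This relies on the fact that
the measure in \eqref{eq.efron} is Lebesgue measure, so that (B3) applies. For a
log-concave measure the hull moves through a family of level sets, and convexity
of the potential does not prevent the later ones from having less curvature than
the earlier ones.

Three matters are left open. Firstly, we do not settle the remaining question of
\cite[Section 8.1]{PT}, which asks whether $F_k(n)$ is increasing for every
convex body when $k\geq1$ and $d\geq4$. Theorem \ref{thm.collapse} shows that a
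proof would have to use more than log-concavity. Secondly, we have not
identified the best constant in \eqref{eq.main}, and in particular we do not
know if the simplex is asymptotically extremal. Finally, the collapse in
Proposition \ref{prop.gadget} occurs at a sample size exponential in $M$. It
would be interesting to know how early it can occur.

\section{Proof of Theorem \ref{thm.key}}\label{sec.proof.key}
The proof has three steps. We write $D(t)$ as an integral over
$K\setminus B_t$, we bound the integrand below by the aspect ratio of a cap, and
we bound the integral of the aspect ratio by considering chords in a random
direction. In this section $c,C$ and their indexed versions are positive
constants depending only on $d$.

For a unit vector $u$ let $h_K(u)=\max_{y\in K}\langle y,u\rangle$. Consider a
cap of volume $t$, together with its base and height:
\[
\Gamma=K\cap\{\langle\cdot,u\rangle\geq q\},\qquad
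S=K\cap\{\langle\cdot,u\rangle=q\},\qquad h=h_K(u)-q .
\]
The cap contains a cone of height $h$ over $S$, and a homothetic copy of $K$
with ratio $h/(2R)$. Hence
\begin{equation}\label{eq.height}
h\vol(S)\leq d\cdot t,\qquad h\leq2Rt^{1/d}.
\end{equation}
We take $t_0$ small enough that $h\leq r/16$ for $t\leq t_0$. Then
$r/2\leq q\leq R$.

Let $w$ be the minimal width of $S$ within its hyperplane, and call
\[
\alpha=\min\{1,h/w\}
\]
the \emph{aspect ratio} of $\Gamma$. The set $S-S$ contains the ball of radius
$w$ in $u^\perp$. If $x$ is the centroid of $\Gamma$, then
$x-\Gamma\subset d(\Gamma-x)$, and so
\begin{equation}\label{eq.difference}
x+\frac{w}{d+1}(\Ball\cap u^\perp)\;\subset\;
x+\frac{\Gamma-\Gamma}{d+1}\;\subset\;\Gamma .
\end{equation}

Let $\|\cdot\|_K$ be the gauge function of $K$. On $S$ define the \emph{height
function} $g(z)=\|z\|_K^{-1}-1$, and let $\nu$ be $q$ times the
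$(d-1)$-dimensional Lebesgue measure. We have $0\leq g\leq h/q\leq1$. The
function $g$ vanishes on the relative boundary of $S$, and it is
$(4/r)$-Lipschitz because $\|\cdot\|_K$ is $(1/r)$-Lipschitz. Since $0\in K$,
the cap has the coordinates
\begin{equation}\label{eq.cone}
y=\lambda z,\quad z\in S,\quad 1\leq\lambda\leq1+g(z),\qquad
dy=\lambda^{d-1}\,d\lambda\,d\nu(z).
\end{equation}
We write $\|\cdot\|_2$ for the norm of $L^2(\nu)$, and $\Pi$ for the orthogonal
projection onto the affine functions on $S$. As $q\neq0$, these are exactly the
restrictions to $S$ of the linear functions on $\R^d$.

\subsection{The second derivative along a ray}

\begin{lemma}\label{lem.second}
Every $x\in\inter K\setminus B_{t_0}$ is the centroid of a unique cap of volume
less than $t_0$. There is a bounded function $\delta$ on this set such that
\begin{equation}\label{eq.D}
D(t)=\int_{K\setminus B_t}\delta(x)\,dx,\qquad 0<t\leq t_0,
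\end{equation}
and, in terms of the cap with centroid $x$,
\begin{equation}\label{eq.delta}
\delta(x)\geq2\,\frac{\|g-\Pi g\|_2^2}{\|g\|_2^2}-Ch .
\end{equation}
\end{lemma}

\begin{proof}
Parametrise caps by $p=u/q$, so that
$\Gamma=K\cap\{\langle p,\cdot\rangle\geq1\}$. Put
\[
m=\int_\Gamma y\,dy,\qquad A=\int_S zz^{\mathsf T}\,d\nu(z).
\]
The matrix $A$ is positive definite. Since the base meets $\inter K$, it varies
continuously with $p$, and both $t$ and $m$ are $C^1$ functions of $p$. A
variation $\dot p$ moves the base at $z$ with normal speed
$q\langle\dot p,z\rangle$. Using $\langle p,z\rangle=1$ on $S$, we obtain
\[
\dot m=A\dot p,\qquad
\dot t=\int_S\langle\dot p,z\rangle\,d\nu(z)=\langle p,\dot m\rangle .
\]
By the inverse function theorem $p$ is locally a $C^1$ function of $m$. It
follows that $t$ is locally a $C^2$ function of $m$, with gradient $p$ and
Hessian $A^{-1}$.

Fix a unit vector $\xi$, and let $x=\rho(t)\xi$ be the point of $\partial B_t$
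in the direction $\xi$. By (B1) the caps whose centroids lie on this ray are
those with $m=s(t)\xi$, where $s(t)=t\rho(t)$. Along the ray
$dt/ds=\langle p,\xi\rangle>0$ and $d^2t/ds^2=\langle A^{-1}\xi,\xi\rangle$. So
$s$ and $\rho$ are $C^2$ functions of $t$. Define $\eps\in(0,h/q]$ by
$\langle p,x\rangle=1+\eps$. Then
\[
s'=\frac{\rho}{1+\eps},\qquad
s''=-\frac{\rho\,\langle A^{-1}x,x\rangle}{(1+\eps)^3},\qquad
\rho'=\frac{s'-\rho}{t}=-\frac{\rho\,\eps}{t(1+\eps)} .
\]
In particular $\rho$ is strictly decreasing. By \eqref{eq.cone} we have
$\|x\|_K\geq(1+h/q)^{-1}$, so by \eqref{eq.height} the point $\rho(0+)\xi$ lies
on $\partial K$. With (B1) this proves the first assertion. It also gives the
estimate
\begin{equation}\label{eq.vsmall}
v(t)\leq Ct^{1/d}.
\end{equation}

Put $\Phi=\rho^d/d$ and define $\delta(x)=-t\Phi''(t)/\Phi'(t)$. Since
$t\rho''=s''-2\rho'$ and $m=tx$,
\begin{equation}\label{eq.delta.exact}
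\delta(x)=2-\frac{s''}{\rho'}-(d-1)\frac{t\rho'}{\rho}
=2-\frac{\langle A^{-1}m,m\rangle}{t\eps(1+\eps)^2}+\frac{(d-1)\eps}{1+\eps}.
\end{equation}
We evaluate the middle term in the coordinates \eqref{eq.cone}. First,
\[
t\eps=\int_\Gamma(\langle p,y\rangle-1)\,dy
=\int_S\int_1^{1+g}(\lambda-1)\lambda^{d-1}\,d\lambda\,d\nu
\geq\tfrac12\|g\|_2^2 .
\]
Next, $m=\int_S\psi(z)z\,d\nu(z)$ with $\psi=\int_1^{1+g}\lambda^d\,d\lambda$.
The normal equations for the projection give
$\Pi\psi=\langle A^{-1}m,\cdot\rangle$. As $g\leq\psi\leq(1+Ch)g$, we obtain
\[
\langle A^{-1}m,m\rangle=\|\Pi\psi\|_2^2\leq\|\Pi g\|_2^2+Ch\|g\|_2^2 .
\]
Substituting these two bounds in \eqref{eq.delta.exact} shows that $\delta$ is
bounded, and \eqref{eq.delta} follows by Pythagoras' theorem.

It remains to prove \eqref{eq.D}. The function
$\Phi(0+)-\Phi(t)+t\Phi'(t)$ tends to zero as $t\to0$, because
$|t\Phi'(t)|\leq Ch$. Its derivative is $t\Phi''=-\delta\Phi'$. Hence
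\[
\Phi(0+)-\Phi(t)+t\Phi'(t)
=\int_{\rho(t)}^{\rho(0+)}\delta(\tau\xi)\,\tau^{d-1}\,d\tau .
\]
We integrate this over $\xi$ with respect to surface measure. The integral of
$\Phi(0+)-\Phi(t)$ is $v(t)$. The bound on $t\Phi'$ permits differentiation
under the integral sign, so the integral of $t\Phi'(t)$ is $-tv'(t)$. This gives
\eqref{eq.D}.
\end{proof}

\subsection{The residual is bounded below by the aspect ratio}
The height function must descend to zero, with bounded slope, at every point of
the boundary of $S$. An affine function with positive mean cannot do so, and
this forces a residual.

\begin{lemma}\label{lem.residual}
Every cap of volume at most $t_0$ satisfies
$\|g-\Pi g\|_2^2\geq c\,\alpha\|g\|_2^2$. Consequently, if $t_0$ is small
enough, then
\begin{equation}\label{eq.delta.alpha}
\delta(x)\geq c\,\alpha(x)-Ct\qquad
\text{for } t\leq t_0 \text{ and } x\in\inter K\setminus B_t,
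\end{equation}
where $\alpha(x)$ is the aspect ratio of the cap with centroid $x$.
\end{lemma}

\begin{proof}
Let $\bar g$ be the mean of $g$ over $S$. By \eqref{eq.cone},
$\vol(\Gamma)\leq2^{d-1}q\vol(S)\bar g$, so \eqref{eq.height} gives
$\bar g\geq ch$. The affine function $\Pi g$ also has mean $\bar g$, and it
takes this value at the centroid of $S$. Gr\"unbaum's inequality
\cite{Grunbaum} states that a half-space containing the centroid of a convex
body contains at least $1/e$ of its volume. Thus the set
\[
S^+=\{z\in S:\ \Pi g(z)\geq\bar g\}
\]
satisfies $\nu(S^+)\geq\nu(S)/e$.

Put $\ell=r\bar g/8\geq ch$. At points within distance $\ell$ of the relative
boundary of $S$ we have $g\leq\bar g/2$. Now decompose $S$ into chords parallel
to a direction in which its width is $w$. Each chord has length at most $w$.
Since $\Pi g$ is affine, a chord meets $S^+$ either not at all or in an interval
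containing one of its endpoints. A proportion at least $\min\{1,\ell/w\}$ of
this interval lies within distance $\ell$ of that endpoint, and there
$\Pi g-g\geq\bar g/2$. By Fubini's theorem,
\[
\|g-\Pi g\|_2^2\geq\frac{\bar g^2}{4}\min\{1,\ell/w\}\,\nu(S^+)
\geq c\,\alpha h^2\nu(S).
\]
The first assertion follows, as $\|g\|_2^2\leq(h/q)^2\nu(S)$.

Together with \eqref{eq.delta} this gives $\delta\geq c_1\alpha-C_1h$. Decrease
$t_0$ so that $C_1h\leq c_1/2$ for all caps under consideration. If
$C_1h\leq c_1\alpha/2$, then \eqref{eq.delta.alpha} holds. Otherwise
$\alpha=h/w<1$ and $w>c_1/(2C_1)$. The set $S$ contains a translate of
$(S-S)/d$, so in this case $\vol(S)\geq cw^{d-1}\geq c$. The cap with centroid
$x\notin B_t$ has volume less than $t$, so \eqref{eq.height} gives $h\leq Ct$.
Again \eqref{eq.delta.alpha} holds.
\end{proof}

\subsection{Chords in a random direction}
Given a unit vector $\theta$, we call $x\in\inter K$ \emph{$\theta$-central} if
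it lies in the middle half of the chord $K\cap(x+\R\theta)$. Equivalently,
neither of the two parts into which $x$ divides the chord is more than three
times as long as the other. Let $\sigma$ be the uniform probability measure on
the unit sphere.

\begin{lemma}\label{lem.zone}
For $x\in\inter K\setminus B_{t_0}$ we have
$\sigma\{\theta:\ x\text{ is $\theta$-central}\}\leq C\alpha(x)$.
\end{lemma}

\begin{proof}
We use the cap with centroid $x$. Suppose that
$\gamma=\langle\theta,u\rangle>0$. The part of the chord from $x$ in the
direction $\theta$ has length at most $h/\gamma$. Put
\[
\lambda=\frac{4h}{\langle x,u\rangle}\leq\frac{8h}{r}\leq\frac12,\qquad
y=\frac{1}{1-\lambda}\Bigl(\lambda x-\frac{4h}{\gamma}\,\theta\Bigr).
\]
Then $y\in u^\perp$ and $|y|\leq C_2h/\gamma$. If
$\gamma\geq(d+1)C_2h/w$, then $x+y\in K$ by \eqref{eq.difference}. Since
$0\in K$, it follows that
\[
x-\frac{4h}{\gamma}\,\theta=(1-\lambda)(x+y)\in K .
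\]
The other part of the chord then has length at least $4h/\gamma$, and $x$ is not
$\theta$-central. The case $\langle\theta,u\rangle<0$ is covered by replacing
$\theta$ with $-\theta$. Hence the directions for which $x$ is central lie in
the zone $|\langle\theta,u\rangle|\leq Ch/w$, which has measure at most
$C\alpha$.
\end{proof}

The next lemma adapts the argument by which B\'ar\'any and Larman \cite{BL}
bound the volume of the wet part from below, using Macbeath regions and
successive sections. We hold the last coordinate in the middle of its range,
which costs one logarithm.

\begin{lemma}\label{lem.central}
For every unit vector $\theta$ and every $t\leq t_0$, the set of
$\theta$-central points of $K\setminus B_t$ has Lebesgue measure at least
$c\,t(\log(1/t))^{d-2}$.
\end{lemma}

\begin{proof}
Let $\mathcal M(x)=K\cap(2x-K)$ be the Macbeath region of $x\in\inter K$. If $x$
is the centroid of a cap of volume $t$, then \eqref{eq.difference} and the
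symmetry of $\Gamma-\Gamma$ give
\begin{equation}\label{eq.macbeath.lower}
\vol(\mathcal M(x))\geq(d+1)^{-d}t .
\end{equation}
By the Brunn--Minkowski inequality, $\vol(\mathcal M(x))^{1/d}$ is concave in
$x$. So \eqref{eq.macbeath.lower} holds for all $x\in B_t$.

Choose orthonormal coordinates in which $\theta$ is the last basis vector. For
$x\in\inter K$ and $1\leq i\leq d+1$, let
\[
K_i=\{y\in K:\ y_j=x_j\text{ for all }j<i\},\qquad
\mathcal M_i=\mathcal M(x)\cap K_i .
\]
Thus $K_1=K$ and $K_{d+1}=\{x\}$ both have volume one. For $i\leq d$ put
\[
s_i=x_i-\min_{y\in K_i}y_i,\qquad
U_i=\frac{\vol(K_i\cap\{y_i\leq x_i\})}{\vol(K_i)} .
\]
If $x$ is uniform on $K$, then $U_i$ is the conditional distribution function of
the $i$-th coordinate given the earlier ones, evaluated at that coordinate.
Hence $U_1,\ldots,U_d$ are independent and uniform on $[0,1]$. Moreover $x$ is
$\theta$-central exactly when $U_d\in[1/4,3/4]$.

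The set $K_i\cap\{y_i\leq x_i\}$ contains a cone of height $s_i$ over $K_{i+1}$,
so that
\[
s_i\vol(K_{i+1})\leq(d-i+1)\,U_i\vol(K_i).
\]
The convex set $\mathcal M_i$ is symmetric about $x$ and lies in the slab
$|y_i-x_i|\leq s_i$. By Brunn's theorem its largest section parallel to this
slab is the central one, so
$\vol(\mathcal M_i)\leq2s_i\vol(\mathcal M_{i+1})$. Multiplying these
inequalities over $i$, we obtain
\[
\vol(\mathcal M(x))\leq2^ds_1\cdots s_d\leq2^dd!\,U_1\cdots U_d .
\]

Let $\eta=t/(2^dd!(d+1)^d)$. By \eqref{eq.macbeath.lower}, a point with
$U_1\cdots U_{d-1}<\eta$ and $U_d\in[1/4,3/4]$ is $\theta$-central and lies
outside $B_t$. The variables $-\log U_i$ are independent and exponential, so the
set of these points has measure
\[
\frac\eta2\sum_{j=0}^{d-2}\frac{(\log(1/\eta))^j}{j!}
\geq c\,t\bigl(\log(1/t)\bigr)^{d-2}. \qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm.key}}
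By Lemma \ref{lem.zone}, Fubini's theorem and Lemma \ref{lem.central},
\begin{align*}
\int_{K\setminus B_t}\alpha(x)\,dx
&\geq c\int\!\!\int_{K\setminus B_t}
1_{\{x\text{ is $\theta$-central}\}}\,dx\,d\sigma(\theta)\\
&\geq c\,t\bigl(\log(1/t)\bigr)^{d-2}.
\end{align*}
Now \eqref{eq.D}, \eqref{eq.delta.alpha} and \eqref{eq.vsmall} give
\[
D(t)\geq c\,t\bigl(\log(1/t)\bigr)^{d-2}-Ct^{1+1/d}.
\]
After a final decrease of $t_0$, the second term is at most half of the first.
This proves the theorem. \qed

\section{Proof of Proposition \ref{prop.gadget}}\label{sec.proof.gadget}
In this section constants may depend on $d$, $a$ and $V_0$, but not on $M$.

\subsection{Convergence of the measures}
The function $W$ is convex, so $\mu_M$ is log-concave. It is negative in the
interior of $a\Ball$ and satisfies $W(x)\geq|x|-a$. Hence
$\exp(-\max\{V_0,MW\})$ converges almost everywhere to $e^{-V_0}1_{a\Ball}$. It
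is dominated by $e^{-V_0}$ on $a\Ball$ and by $e^{-W}$ elsewhere, so the
convergence also holds in $L^1$. This proves the first assertion, and shows that
the normalising constant $Z_M$ of $\mu_M$ tends to a positive limit. It follows
that the density of $\mu_M$ lies between two positive constants on $a\Ball$, and
that
\begin{equation}\label{eq.outside}
\mu_M(\R^d\setminus a\Ball)\leq C\int_{|x|>a}e^{-M(|x|-a)}\,dx\leq C/M .
\end{equation}

\subsection{The sample of size $M$}
Let $h=M^{-2/(d+1)}$. The shell $a-h\leq|x|\leq a$ has measure at least $ch$.
For $x$ in this shell, the half-space $\{y:\langle y-x,x\rangle\geq0\}$ meets
$a\Ball$ in a cap of volume at most $Ch^{(d+1)/2}=C/M$. By \eqref{eq.outside}
the whole half-space has measure at most $C/M$. A sample point at $x$ is a
vertex if this half-space contains no other sample point. Therefore
\[
F_0(M)\geq M\cdot ch\cdot(1-C/M)^{M-1}\geq cM^{(d-1)/(d+1)} .
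\]
Every vertex belongs to a $k$-face, and every $k$-face has $k+1$ vertices. So
$f_k\geq f_0/(k+1)$, and the lower bound holds for all $k$.

\subsection{The sample of size $N$}
Put $\kappa=2\sqrt d\,M$, so that $N=\lceil e^{2\kappa a}\rceil$, and write
$s=\|x\|_\infty$. If $s\geq2a$, then
\[
2\sqrt d\,(s-a)\geq\sqrt d\,s\geq|x|\geq2a .
\]
In this region $W(x)=2\sqrt d\,(s-a)\geq|x|$. As $V_0$ is Lipschitz, we also
have $MW\geq V_0$ there once $M$ is large. So for $s\geq2a$ the density of
$\mu_M$ is exactly
\[
\varphi(s)=Z_M^{-1}e^{-\kappa(s-a)} .
\]
By log-concavity, the density is at least $\varphi(s)$ throughout the cube
$[-s,s]^d$ whenever $s\geq2a$.

We bound vertices by coordinatewise maxima, as in \cite{BKST}. Let $\omega(x)$
be the smallest measure of the $2^d$ closed coordinate orthants with apex $x$.
If each of these orthants contains a point of some set, then no hyperplane
strictly separates $x$ from that set, and so $x$ lies in its convex hull. Let
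$j=k+1\leq d$. Given $X_1,\ldots,X_j$, the probability that all of them are
vertices of $P_N$ is thus at most
\[
\min_{i\leq j}\,2^de^{-(N-j)\omega(X_i)}
\leq2^d\prod_{i=1}^je^{-N\omega(X_i)/(2d)},
\]
where we used $N-j\geq N/2$. Since $f_k\leq\binom{f_0}{j}$, we obtain
\begin{equation}\label{eq.I}
F_k(N)\leq2^dI^{k+1},\qquad I=N\int e^{-N\omega(x)/(2d)}\,d\mu_M(x).
\end{equation}
We divide the integral $I$ into three parts according to the value of $s$.

If $s\leq2a$, each orthant at $x$ contains a cube of side $1/\kappa$ on which
the density is at least $\varphi(2a+1/\kappa)$. So
$\omega(x)\geq c\kappa^{-d}e^{-\kappa a}$, and this part of $I$ is at most
$N\exp(-c\kappa^{-d}e^{\kappa a})=o(1)$.

The part with $s\geq4a$ is at most
$N\mu_M\{s\geq4a\}\leq CNe^{-3\kappa a}=o(1)$.

Suppose finally that $2a<s<4a$. Each orthant at $x$ contains a box with corner
$x$ and side lengths $s-|x_i|+1/\kappa$, $1\leq i\leq d$. This box lies in the
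cube of half-side $s+1/\kappa$ centred at the origin. Hence
\[
\omega(x)\geq e^{-1}\varphi(s)\prod_{i=1}^d\bigl(s-|x_i|+1/\kappa\bigr).
\]
This lower bound and the density are invariant under permutations and sign
changes of the coordinates. At the cost of a factor $d2^d$ we may therefore
assume that $x_1=s$ and that all $x_i\geq0$. For $i\geq2$ put
$y_i=s-x_i+1/\kappa$, which lies in $[1/\kappa,\,4a+1/\kappa]$, and let
$Y=y_2\cdots y_d$. The change of variables $x\mapsto(s,y_2,\ldots,y_d)$
preserves volume, and $\omega(x)\geq e^{-1}\varphi(s)Y/\kappa$. For fixed $y$,
the substitution $z=N\varphi(s)$ gives
\[
\int_{2a}^{4a}N\varphi(s)\,e^{-cN\varphi(s)Y/\kappa}\,ds
\leq\int_0^\infty e^{-czY/\kappa}\,\frac{dz}{\kappa}=\frac{1}{cY}.
\]
Integrating over $y$ and adding the other two parts, we find
\[
I\leq C\bigl(\log(1+4a\kappa)\bigr)^{d-1}+o(1)\leq C(\log M)^{d-1}.
\]
By \eqref{eq.I} this gives the stated bound on $F_k(N)$. \qed

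\end{document}
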